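\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kakeya's problem and the Gauss--Lucas theorem]
{Sharp quantitative Gauss--Lucas theorems and Kakeya's problem on critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study Kakeya's problem of 1917, which asks for the least radius $\varphi(n,k)$ such that a polynomial of degree $n$ with $k$ zeros in the unit disk has $k-1$ critical points in $|z|\le\varphi(n,k)$. We solve it for all $n$ and all even $k$: the radius is $(1-x^2)^{-1/2}$, where $x$ is the largest zero of the Gegenbauer polynomial $C^{k/2}_{n-k+1}$. For odd $k$ this number is an upper bound, exact up to a factor $(k+2)/(k+1)$. We also determine, for every compact convex set, the best constant in the quantitative Gauss--Lucas theorem conjectured by Richards and proved by Totik. Finally, we show that the same radius governs Rolle's theorem for the $(k-1)$st derivative. The proofs iterate a matrix model resembling one that Tang and Zhang used for Schoenberg type inequalities.
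\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kakeya's problem}
By Rolle's theorem, an interval containing $k$ zeros of a real polynomial contains $k-1$ of its \emph{critical points}, that is, zeros of its derivative. The Gauss--Lucas theorem gives the same conclusion for a disk in the complex plane, but only when the disk contains all the zeros. Here and below, zeros are counted with multiplicity.

In 1917, Kakeya~\cite{Kak17} showed that the conclusion survives when only $k$ of the $n$ zeros lie in the disk, provided that the disk is enlarged by a factor depending only on $n$ and $k$. The determination of this factor is known as Kakeya's problem; see \cite{Mar39} and \cite[Sections~25--26]{Mar66}.

\begin{prob}[Kakeya]\label{prob:K}
For $2\le k\le n$, let $\varphi(n,k)$ be the least $R$ such that every polynomial of degree $n$ with at least $k$ zeros in $|z|\le1$ has at least $k-1$ critical points in $|z|\le R$. Find $\varphi(n,k)$.
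\end{prob}

The Gauss--Lucas theorem gives $\varphi(n,n)=1$, and the Alexander--Kakeya theorem gives $\varphi(n,2)=\csc(\pi/n)$. Biernacki showed that $\varphi(n,n-1)\le\sqrt{1+1/n}$; see~\cite{Mar66}. For general $k$, Marden~\cite{Mar39} in 1939 and Biernacki~\cite{Bie45} in 1945 proved, respectively,
\begin{equation}\label{eq:old}
\varphi(n,k)\le\csc\frac{\pi}{2(n-k+1)},\qquad
\varphi(n,k)\le\prod_{j=1}^{n-k}\frac{n+j}{n-j}.
\end{equation}
Both bounds tend to infinity when, for instance, $n=2k\to\infty$. The later estimates in \cite{Ric17,RS18,Tot22} concern the case where $k/n$ is close to $1$.

The Gegenbauer polynomials are defined by
\begin{equation}\label{eq:gen}
(1-2xt+t^2)^{-\lambda}=\sum_{m\ge0}C_m^\lambda(x)\,t^m .
\end{equation}
Let $\theta_{n,k}\in(0,\pi/2]$ be the angle for which
\[
\cos\theta_{n,k}\ \text{ is the largest zero of }\ C^{k/2}_{n-k+1}.
\]
Our first result solves Problem~\ref{prob:K} for every even $k$ and gives close bounds for every odd $k$.

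\begin{thm}\label{thm:main}
Let $2\le k\le n$. If $k$ is even, then
\[
\varphi(n,k)=\csc\theta_{n,k}.
\]
If $k$ is odd, then
\[
\csc\theta_{n+1,k+1}\le\varphi(n,k)\le\csc\theta_{n,k}.
\]
\end{thm}

The cases $k=2$, $k=n-1$ and $k=n$ contain the three classical results above. The next case reads $\varphi(n,n-2)=\sqrt{(n+2)/(n-1)}$ for even $n\ge4$. Estimating $\theta_{n,k}$ gives the following statement, valid for both parities.

\begin{cor}\label{cor:asym}
For $2\le k\le n$ we have
\[
\frac{k+1}{k+2}\cot\theta_{n,k}\le\sqrt{\varphi(n,k)^2-1}\le\cot\theta_{n,k}
\qquad\text{and}\qquad
\varphi(n,k)\le\frac{2n-k}{k}.
\]
Moreover, $\varphi(n,k)-1\sim 2(n-k)/k$ as $\min(k,n-k)\to\infty$.
\end{cor}

Thus Biernacki's product in \eqref{eq:old} can be replaced by its last factor. The number $(2n-k)/k$ also occurs in a theorem of Steinerberger~\cite{Ste18}, who assumes that the other $n-k$ zeros have modulus larger than this. We assume nothing about those zeros.

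\begin{remark}
We do not determine the exact value of $\varphi(n,k)$ for odd $k<n$. Our extremal polynomials for even $k$ have two zeros of multiplicity $k/2$, and this configuration is not available for odd $k$.
\end{remark}

\subsection{Quantitative Gauss--Lucas theorems for convex sets}
Let $K\subset\C$ be compact and convex, and put $K_\varepsilon=\{w:\dist(w,K)\le\varepsilon\}$. Totik~\cite{Tot16} proved that if almost all zeros of a sequence of polynomials lie in $K$, then almost all critical points lie in $K_\varepsilon$. Richards~\cite{Ric17} conjectured a finite version. For polynomials it says that for each $\varepsilon>0$ there is $\tau<1$ such that, whenever $k\ge\tau n$,
\begin{equation}\label{eq:AGL}
\begin{gathered}
\text{every polynomial of degree $n$ with at least $k$ zeros in $K$}\\
\text{has at least $k-1$ critical points in $K_\varepsilon$.}
\end{gathered}
\end{equation}
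Richards proved \eqref{eq:AGL} for $n-k\le c\sqrt n$, and Richards and Steinerberger~\cite{RS18} for $n-k\le cn/\log n$, with $c=c(K,\varepsilon)$. Totik~\cite{Tot22} then proved the conjecture and estimated the dependence of $\tau$ on $\varepsilon$. This leaves the following counterpart of Problem~\ref{prob:K}.

\begin{prob}\label{prob:RT}
Find the least $\tau=\tau(K,\varepsilon)$ such that \eqref{eq:AGL} holds whenever $k\ge\tau n$.
\end{prob}

For a nonempty compact set $K$ and $w\in\C$, define
\begin{equation}\label{eq:delta}
\delta_K(w)=\inf_{\gamma\in\C}\ \max_{z\in K}|1-\gamma(w-z)|\in[0,1].
\end{equation}
This quantity is invariant under similarities of the plane. When it is less than $1$, it is the sine of half the smallest angle under which a disk containing $K$ can be seen from $w$. The next theorem solves Problem~\ref{prob:RT} completely.

\begin{thm}\label{thm:tau}
Let $K$ be a compact convex set with more than one point, and let $\varepsilon>0$. Then
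\[
\tau(K,\varepsilon)=\frac{2\sigma_\varepsilon}{1+\sigma_\varepsilon},
\qquad\text{where}\quad \sigma_\varepsilon=\sup_{w\notin K_\varepsilon}\delta_K(w).
\]
In particular, $\tau=2/(2+\varepsilon)$ for the closed unit disk, and $\tau=2/(1+\sqrt{1+\varepsilon^2})$ for the segment $[-1,1]$.
\end{thm}

We also obtain a bound for each fixed pair $n,k$.

\begin{thm}\label{thm:convex}
Let $2\le k\le n$, and let $K$ be a compact convex set contained in a closed disk of radius $r$. Then \eqref{eq:AGL} holds with
\[
\varepsilon=r\cot\theta_{n,k}\le\frac{2r\sqrt{n(n-k)}}{k}.
\]
Moreover, if $k$ is even and $K$ is a segment of length $2r$, then $r\cot\theta_{n,k}$ cannot be replaced by a smaller number.
\end{thm}

\subsection{Rolle's theorem for higher derivatives}
A second form of Kakeya's problem asks for the least $\rho(n,k)$ such that $p^{(k-1)}$ has a zero in $|z|\le\rho(n,k)$ whenever $p$ has degree $n$ and at least $k$ zeros in $|z|\le1$. Recently, Baki\'c~\cite{Bak25} proved that $\rho(n,k)\le2(n-k+1)/\log2$. We obtain the same answer as for the first derivative.

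\begin{thm}\label{thm:rolle}
Theorem~\ref{thm:main} and Corollary~\ref{cor:asym} hold with $\rho(n,k)$ in place of $\varphi(n,k)$.
\end{thm}

\subsection{Schoenberg type inequalities and Kakeya's problem}
Let $D$ be the diagonal matrix of the zeros $z_i$, and let $J$ be the all-ones matrix. Tang and Zhang~\cite{TZ25} derived Schoenberg type inequalities from matrix models for the critical points, which go back to \cite{CN06,KR03,Mal05,Per03}. For negative orders they use the matrix $D^{-1}(I+J)$, whose eigenvalues are the reciprocals of the critical points of $z\prod_i(z-z_i)$; see \cite[Section~6]{TZ25}. The zeros enter only through the diagonal factor, while differentiation is a fixed rank-one perturbation of the identity. Hilbert space estimates for this product give sharp constants.

The resulting inequalities, including the recent sharp ones in~\cite{Zha26}, involve all the zeros, and we control only $k$ of them. We form $D$ from these $k$ zeros and prescribe distant critical points $w$ one at a time. The $m$th step turns out to be governed by
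\[
\Bigl(I+\frac1mJ\Bigr)(wI-D)^{-1}.
\]
For $m=1$ and $w=0$ this is the matrix of Tang and Zhang, up to sign and transposition. We track the angle between a vector and the all-ones vector. The diagonal factor increases this angle by a bounded amount, and the other factor multiplies its tangent by $m/(m+k)$. The resulting recursion is solved by Gegenbauer polynomials. Proving nonvanishing by an inductive control of angles is familiar from Barvinok's work on permanents~\cite{Bar16}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:kakeya} reduces Theorems~\ref{thm:main} and~\ref{thm:rolle} to a localization theorem and constructs the examples for the lower bounds. Section~\ref{sec:tools} contains three lemmas on angles, from which the localization theorem is deduced in Section~\ref{sec:loc}. Section~\ref{sec:convex} proves Theorems~\ref{thm:tau} and~\ref{thm:convex}. The estimates for $\theta_{n,k}$ and the proof of Corollary~\ref{cor:asym} are in Appendix~\ref{app}.

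\section{The radius in Kakeya's problem}\label{sec:kakeya}

From now on $2\le k\le n$ and
\[
M:=n-k+1 .
\]
We use two standard facts \cite[Sections~3.3 and~4.7]{Sze75}. For $\kappa>0$, the numbers $c_j=C_j^{\kappa/2}(x)$ satisfy
\begin{equation}\label{eq:rec}
(j+1)c_{j+1}-(2j+\kappa)x\,c_j+(j+\kappa-1)c_{j-1}=0\qquad(j\ge0,\ c_{-1}=0).
\end{equation}
Also, $C_j^{\kappa/2}$ has positive leading coefficient and $j$ simple zeros in $(-1,1)$, symmetric about $0$, and its largest zero increases strictly with $j$.

All our upper bounds come from the following localization theorem.

\begin{thm}\label{thm:loc}
Let $K\subset\C$ be compact, and let $p$ be a polynomial of degree $n$ with at least $k$ zeros in $K$. Then the set
\[
\{w\in\C:\ \delta_K(w)\ge\sin\theta_{n,k}\}
\]
contains at least $k-1$ zeros of $p'$ and at least one zero of $p^{(k-1)}$.
\end{thm}

For the lower bounds, define the complete homogeneous symmetric polynomials $h_m$ by $\prod_{i=1}^k(1-u_it)^{-1}=\sum_{m\ge0}h_m(u)t^m$. For $0<\theta<\pi/2$, put
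\[
\Delta_\theta=\{z:|z-\sec\theta|\le\tan\theta\}=\{z:|z|^2-2\sec\theta\,\Re z+1\le0\}.
\]
This disk contains $1$ and $e^{\pm\ii\theta}$, omits $0$, and is invariant under $z\mapsto1/z$.

\begin{thm}\label{thm:zero}
Let $k<n$. Put $\theta=\theta_{n,k}$ if $k$ is even and $\theta=\theta_{n+1,k+1}$ if $k$ is odd. Then $h_M(u)=0$ for some $u\in\Delta_\theta^k$.
\end{thm}

Such a zero is turned into a polynomial by the next lemma.

\begin{lem}\label{lem:example}
Let $\omega$ be a polynomial of degree $k$, and suppose that $\omega(w)\ne0$ and $(1/\omega)^{(M)}(w)=0$. Then for every compact set $X$ with $w\notin X$ there is a polynomial of degree $n$, divisible by $\omega$, with at most $k-2$ critical points in $X$.
\end{lem}

\begin{proof}
Let $T$ be the Taylor polynomial of $1/\omega$ at $w$ of order $M-1$. Then $p_0=\omega T$ has degree $n'$ with $k\le n'\le n$, and $p_0(z)=1+O((z-w)^{M+1})$. So $p_0'$ vanishes to order at least $M$ at $w$ and has at most $n-1-M=k-2$ other zeros. By Hurwitz's theorem, $(1-\eta z)^{n-n'}p_0(z)$ has the required properties for small $\eta\ne0$.
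\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rolle} assuming Theorems~\ref{thm:loc} and~\ref{thm:zero}]
If $K\subset\{|z-c|\le r\}$ and $w\ne c$, the choice $\gamma=1/(w-c)$ in \eqref{eq:delta} gives
\begin{equation}\label{eq:disk}
\delta_K(w)\le\frac{r}{|w-c|}.
\end{equation}
Hence Theorem~\ref{thm:loc} shows that $\varphi(n,k)$ and $\rho(n,k)$ are at most $\csc\theta_{n,k}$.

For $k=n$ the lower bounds equal $1$ and follow from the example $(z-1)^n$. Let $k<n$, and take $\theta$ and $u$ from Theorem~\ref{thm:zero}. The distance from the center of $\Delta_\theta$ to $0$ is $\csc\theta$ times its radius. The polynomial $\omega(z)=\prod_i(1-u_iz)$ has its $k$ zeros in $\Delta_\theta$, and $(1/\omega)^{(M)}(0)=M!\,h_M(u)=0$. Applying Lemma~\ref{lem:example} to the closed disks $X$ that are concentric with $\Delta_\theta$ and omit $0$, we get $\varphi(n,k)\ge\csc\theta$.

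Next, let $q$ be the remainder of $z^n$ on division by $\prod_i(z-u_i)$. The coefficient of $z^{k-1}$ in $q$ is the divided difference of $z^n$ at $u_1,\dots,u_k$, which equals $h_M(u)=0$. Thus $p=z^n-q$ has $k$ zeros in $\Delta_\theta$, while $p^{(k-1)}$ vanishes only at $0$. Hence $\rho(n,k)\ge\csc\theta$.

Corollary~\ref{cor:asym} and its analogue for $\rho$ follow from these bounds, as shown in Appendix~\ref{app}.
\end{proof}

We close this section by constructing the zeros of $h_M$.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $M\ge2$, we have $0<\theta<\pi/2$.

\smallskip
\noindent\emph{Case 1: $k$ even.} Let $u$ consist of $k/2$ copies of each of $e^{\pm\ii\theta}$. By \eqref{eq:gen}, $h_M(u)=C_M^{k/2}(\cos\theta)=0$.

\smallskip
\noindent\emph{Case 2: $k$ odd.} Put $\kappa=k+1\ge4$, $x=\cos\theta$, $s=\sin\theta$ and $c_j=C_j^{\kappa/2}(x)$. Then $c_M=0$ and $c_j>0$ for $0\le j<M$. The number $a=(1-s)/x$ lies in $\Delta_\theta$, and $1/a=(1+s)/x$. Let $u$ consist of $a$ and of $(k-1)/2$ copies of each of $e^{\pm\ii\theta}$. The segment from $(1,\dots,1)$ to $u$ lies in $\Delta_\theta^k$. On it $h_M$ is real, and $h_M(1,\dots,1)>0$. It therefore suffices to prove that $h_M(u)\le0$.

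The generating function of the $h_m(u)$ is the product of $\sum_jc_jt^j$ and
\[
\frac{1-2xt+t^2}{1-at}=1-\frac{1+s}{x}\,t+\frac{2s^2}{x}\cdot\frac{t}{1-at}.
\]
Writing $q_\ell=a^\ell c_{M-1-\ell}$ for $0\le\ell<M$, we obtain
\begin{equation}\label{eq:odd1}
x\,h_M(u)=2s^2\sum_\ell q_\ell-(1+s)q_0 .
\end{equation}
Multiply \eqref{eq:rec} by $xa^{M-1-j}$ and sum over $0\le j<M$. Since $c_M=0$ and
\[
x\bigl(ja-(2j+\kappa)x+(j+\kappa)/a\bigr)=2js^2+\kappa s(1+s),
\]
the result, with $N=M-1+\kappa$, is
\[
\sum_\ell q_\ell\bigl(2Ns^2-2\ell s^2+\kappa s(1-s)\bigr)=N(1+s)q_0 .
\]
Combining this with \eqref{eq:odd1} and using $\kappa\ge4$, we find
\begin{equation}\label{eq:odd2}
Nx\,h_M(u)=\sum_\ell q_\ell\bigl(2\ell s^2-\kappa s(1-s)\bigr)\le2s^2\sum_\ell q_\ell(\ell-\ell_0),
\qquad \ell_0:=\frac{2(1-s)}{s}.
\end{equation}

Put $f_\ell=x^{-\ell}c_{M-1-\ell}$ for $-1\le\ell<M$ and $f_\ell=0$ for $\ell\ge M$. In particular, $f_{-1}=0$. We claim that $g_\ell=f_\ell/(\ell+1)$ is nonincreasing for $\ell\ge0$. For $0\le\ell\le M-2$ and $j=M-1-\ell$, the recurrence \eqref{eq:rec} gives
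\[
(j+\kappa-1)(f_{\ell+1}-f_\ell)=(j+1)(f_\ell-x^{-2}f_{\ell-1})\le(j+1)(f_\ell-f_{\ell-1}).
\]
Suppose that $f_\ell-f_{\ell-1}\le g_\ell$, as is the case for $\ell=0$. Then $f_{\ell+1}-f_\ell\le g_\ell$, which means that $g_{\ell+1}\le g_\ell$. In turn,
\[
f_{\ell+1}-f_\ell=(\ell+2)g_{\ell+1}-(\ell+1)g_\ell\le g_{\ell+1}.
\]
The claim follows by induction.

Now $q_\ell=(\ell+1)(1-s)^\ell g_\ell$, and the claim gives $(\ell-\ell_0)g_\ell\le(\ell-\ell_0)g_{\lfloor\ell_0\rfloor}$ for all $\ell\ge0$. Therefore
\[
\sum_\ell q_\ell(\ell-\ell_0)\le g_{\lfloor\ell_0\rfloor}\sum_{\ell=0}^\infty(\ell+1)(\ell-\ell_0)(1-s)^\ell
=g_{\lfloor\ell_0\rfloor}\Bigl(\frac{2(1-s)}{s^3}-\frac{\ell_0}{s^2}\Bigr)=0 .
\]
By \eqref{eq:odd2}, $h_M(u)\le0$.
\end{proof}

\section{Notation and tools}\label{sec:tools}

\subsection{Matrix analysis}
We work in $\C^k$ with the Euclidean norm and the associated operator norm. Put $\one=(1,\dots,1)^\top$, $J=\one\one^\top$ and $Q=I-\frac1kJ$, so that $Q$ is the orthogonal projection onto $\one^\perp$. For nonzero vectors $v,y$, define
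\[
\angle(v,y)=\arccos\frac{|v^*y|}{\|v\|\,\|y\|}\in[0,\pi/2].
\]
This is the least Euclidean angle in $\mathbb R^{2k}$ between $v$ and a unimodular multiple of $y$, so it satisfies the triangle inequality. We have $\angle(y,\one)<\pi/2$ exactly when $\one^\top y\ne0$, and then
\begin{equation}\label{eq:tan}
\tan\angle(y,\one)=\frac{\sqrt k\,\|Qy\|}{|\one^\top y|}.
\end{equation}

The next two lemmas treat the two factors of the matrix model.

\begin{lem}\label{lem:rotate}
Let $0<\theta<\pi/2$, and let $A$ be a matrix with $\|I-\gamma A\|\le\sin\theta$ for some $\gamma\in\C$. Then $A$ is invertible, and $\angle(Ay,y)\le\theta$ and $\angle(A^{-1}y,y)\le\theta$ for all $y\ne0$.
\end{lem}

\begin{proof}
Invertibility follows from $\sin\theta<1$. The distance from $y$ to the line $\C Ay$ is $\|y\|\sin\angle(Ay,y)$, and it is at most $\|y-\gamma Ay\|\le\|y\|\sin\theta$. This gives the first inequality. The second is the first applied to $A^{-1}y$.
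\end{proof}

\begin{lem}\label{lem:average}
Let $v_1,\dots,v_m$ be nonzero vectors with $\angle(v_j,\one)\le\beta<\pi/2$ and $\one^\top v_1=\dots=\one^\top v_m$. Then $y=(I+\frac1mJ)\sum_jv_j$ satisfies $\one^\top y\ne0$ and
\[
\tan\angle(y,\one)\le\frac{m}{m+k}\tan\beta .
\]
\end{lem}

\begin{proof}
Let $c\ne0$ be the common value of $\one^\top v_j$. Then $\one^\top y=(m+k)c$. Since $QJ=0$, formula \eqref{eq:tan} gives
\[
\sqrt k\,\|Qy\|\le\sum_j\sqrt k\,\|Qv_j\|\le m|c|\tan\beta .
\]
Now apply \eqref{eq:tan} to $y$.
\end{proof}

\subsection{Gegenbauer polynomials}
Alternating the two lemmas leads to the recursion \eqref{eq:alpha} below. The angle $\theta_{n,k}$ measures how long it can be continued.

\begin{lem}\label{lem:alpha}
Let $0<\theta<\theta_{n,k}$. There are numbers $\alpha_0,\dots,\alpha_{M-1}$ in $[0,\pi/2-\theta)$ with $\alpha_0=0$ and
\begin{equation}\label{eq:alpha}
\tan\alpha_m=\frac{m}{m+k}\tan(\alpha_{m-1}+\theta),\qquad 1\le m\le M-1 .
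\end{equation}
\end{lem}

\begin{proof}
The numbers $c_m=C_m^{k/2}(\cos\theta)$ are positive for $0\le m\le M$. Put $\eta_m=\sum_{j=0}^mc_je^{\ii(m-j)\theta}$, so that $\eta_0=1$ and $\eta_m=c_m+e^{\ii\theta}\eta_{m-1}$. By \eqref{eq:gen}, the series $H(t)=\sum_mc_mt^m$ satisfies
\[
H'(t)=\frac k2\Bigl(\frac{e^{\ii\theta}}{1-e^{\ii\theta}t}+\frac{e^{-\ii\theta}}{1-e^{-\ii\theta}t}\Bigr)H(t).
\]
Comparing coefficients gives $mc_m=k\,\Re(e^{\ii\theta}\eta_{m-1})$. Hence, for $1\le m\le M$,
\[
\Re(e^{\ii\theta}\eta_{m-1})>0,\qquad
\Re\eta_m=\frac{m+k}{m}\,\Re(e^{\ii\theta}\eta_{m-1}),\qquad
\Im\eta_m=\Im(e^{\ii\theta}\eta_{m-1}).
\]
Set $\alpha_m=\arg\eta_m$. If $\alpha_{m-1}\in[0,\pi/2)$, then $\alpha_{m-1}+\theta\in(0,\pi)$, and the first relation forces $\alpha_{m-1}+\theta<\pi/2$. The other two give $\alpha_m\in[0,\pi/2)$ and \eqref{eq:alpha}. The lemma follows by induction.
\end{proof}

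\section{Proof of the localization theorem}\label{sec:loc}

Let $z_1,\dots,z_k\in K$ be such that $\omega(z)=\prod_{i=1}^k(z-z_i)$ divides $p$, and put $D=\diag(z_1,\dots,z_k)$. The polynomial $p'$ has $M+k-2$ zeros, and $p^{(k-1)}$ has $M$ zeros. If either assertion of Theorem~\ref{thm:loc} fails, the corresponding derivative therefore has $M$ zeros $w_1,\dots,w_M$ with $\delta_K(w_j)<\sin\theta_{n,k}$. We can then choose $0<\theta<\theta_{n,k}$ and $\gamma_1,\dots,\gamma_M\in\C$ such that
\begin{equation}\label{eq:far}
\|I-\gamma_j(w_jI-D)\|<\sin\theta,\qquad j=1,\dots,M .
\end{equation}
In particular, $\omega(w_j)\ne0$. Let $\alpha_0,\dots,\alpha_{M-1}$ be given by Lemma~\ref{lem:alpha}. We derive a contradiction in each case.

\subsection{The first derivative}
Suppose that the $w_j$ are zeros of $p'$. For all small $\eta\ne0$ the polynomial $p(z)+\eta z$ has simple critical points. Zeros depend continuously on $\eta$, and \eqref{eq:far} is an open condition, so we may assume that the $w_j$ are distinct. The set $K$ plays no further role.

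\smallskip
\noindent\emph{Step 1: The matrix model.}
For $S\subset\{1,\dots,M\}$, put $r_S(z)=\prod_{j\in S}(w_j-z)$. Let $V_S$ be the space of polynomials $g$ of degree at most $|S|$ such that $(\omega g)'(w_j)=0$ for all $j\in S$. To $g\in V_S$ we attach the vector
\[
y_S(g)=\Bigl(\frac{g(z_1)}{r_S(z_1)},\dots,\frac{g(z_k)}{r_S(z_k)}\Bigr)^{\!\top}.
\]
The rational function
\[
\frac{(\omega g)'}{\omega r_S}=\frac{g'}{r_S}+\frac{g}{r_S}\sum_{i=1}^k\frac1{z-z_i}
\]
has no poles at the $w_j$ and vanishes at infinity. It is therefore the sum of its principal parts at the $z_i$:
\begin{equation}\label{eq:model}
\frac{(\omega g)'(z)}{\omega(z)r_S(z)}=\one^\top(zI-D)^{-1}y_S(g).
\end{equation}
Call a set $S$ with $|S|\le M-1$ \emph{good} if some $g\in V_S$ satisfies $y_S(g)\ne0$ and $\angle(y_S(g),\one)\le\alpha_{|S|}$. The empty set is good, since $y_\emptyset(1)=\one$.

\smallskip
\noindent\emph{Step 2: A dual basis.}
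Let $|S|=m$ with $1\le m\le M$, and suppose that $S\setminus\{j\}$ is good for every $j\in S$. Let $g_j\in V_{S\setminus\{j\}}$ be a polynomial as in the definition, and put
\[
v_j=(w_jI-D)^{-1}y_{S\setminus\{j\}}(g_j).
\]
By \eqref{eq:far}, Lemma~\ref{lem:rotate} and the triangle inequality,
\begin{equation}\label{eq:vj}
\angle(v_j,\one)\le\alpha_{m-1}+\theta<\pi/2 .
\end{equation}
Thus $\one^\top v_j\ne0$, and we rescale $g_j$ so that $\one^\top v_j=1$. Applying \eqref{eq:model} to $S\setminus\{j\}$ at $z=w_j$, we obtain, for $j,l\in S$,
\begin{equation}\label{eq:dual}
(\omega g_j)'(w_l)=
\begin{cases}
\omega(w_j)\,r_{S\setminus\{j\}}(w_j)\ne0,& l=j,\\
0,& l\ne j.
\end{cases}
\end{equation}

\smallskip
\noindent\emph{Step 3: The induction.}
In the setting of Step~2, let $m\le M-1$. Since $(\omega r_S)'(w_j)=-\omega(w_j)r_{S\setminus\{j\}}(w_j)$ for $j\in S$, it follows from \eqref{eq:dual} that
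\[
g=r_S+\sum_{j\in S}g_j
\]
belongs to $V_S$. The $i$th entry of $v_j$ is $g_j(z_i)/r_S(z_i)$, and $Jv_j=\one$. Hence
\[
y_S(g)=\one+\sum_{j\in S}v_j=\Bigl(I+\frac1mJ\Bigr)\sum_{j\in S}v_j .
\]
By \eqref{eq:vj}, Lemma~\ref{lem:average} and \eqref{eq:alpha}, this vector is nonzero and makes an angle at most $\alpha_m$ with $\one$. So $S$ is good. By induction, every set with at most $M-1$ elements is good.

\smallskip
\noindent\emph{Step 4: The contradiction.}
Step~2 now applies to $S=\{1,\dots,M\}$. By \eqref{eq:dual}, the linear map
\[
g\longmapsto\bigl((\omega g)'(w_1),\dots,(\omega g)'(w_M)\bigr)
\]
sends the $M$-dimensional space of polynomials of degree at most $M-1$ onto $\C^M$. It is therefore injective. But $p/\omega$ is a nonzero polynomial of degree $M-1$ in its kernel.

\subsection{The derivative of order $k-1$}
Suppose now that the $w_j$ are the zeros of $p^{(k-1)}$. The divided difference of $p$ at $z_1,\dots,z_k$ is zero. By the Hermite--Genocchi formula (see~\cite{dB05}), it equals the integral of $p^{(k-1)}(\sum_it_iz_i)$ over the simplex $\Sigma=\{t_i\ge0,\ \sum_it_i=1\}$. Thus
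\begin{equation}\label{eq:HG}
\int_\Sigma\prod_{j=1}^M\Lambda_j(t)\,dt=0,\qquad\text{where}\quad \Lambda_j(t)=\sum_{i=1}^k(w_j-z_i)t_i .
\end{equation}
Let $\xi=(\xi_1,\dots,\xi_k)^\top$ have independent exponentially distributed entries of mean $1$. For $S\subset\{1,\dots,M\}$, put
\[
F_S=\E\prod_{j\in S}\Lambda_j(\xi)\in\C,\qquad
y_S=\E\Bigl[\xi\prod_{j\in S}\Lambda_j(\xi)\Bigr]\in\C^k .
\]
The integrand in \eqref{eq:HG} is homogeneous, and the density of $\xi$ depends only on $\sum_i\xi_i$. Hence $F_{\{1,\dots,M\}}=0$.

Let $|S|=m\ge1$, and put $v_j=(w_jI-D)y_{S\setminus\{j\}}$ for $j\in S$. Then $\one^\top v_j=F_S$ for every $j\in S$. Integration by parts gives $\E[\xi_iP(\xi)]=\E[P(\xi)+\xi_i\partial_iP(\xi)]$ for every polynomial $P$. Taking $P=\prod_{j\in S}\Lambda_j$, we obtain
\[
y_S=F_S\one+\sum_{j\in S}v_j=\Bigl(I+\frac1mJ\Bigr)\sum_{j\in S}v_j .
\]
We have $y_\emptyset=\one$. Suppose that each $y_{S\setminus\{j\}}$ is nonzero and makes an angle at most $\alpha_{m-1}$ with $\one$. Lemma~\ref{lem:rotate} gives \eqref{eq:vj}, and so $F_S\ne0$. If $m\le M-1$, Lemma~\ref{lem:average} also gives $y_S\ne0$ and $\angle(y_S,\one)\le\alpha_m$. By induction, $F_{\{1,\dots,M\}}\ne0$. This contradiction proves Theorem~\ref{thm:loc}.\qed

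\section{The quantitative Gauss--Lucas theorem for convex sets}\label{sec:convex}

\subsection{A sharp bound in each degree}
We first compare $\delta_K$ with the distance to $K$.

\begin{lem}\label{lem:dist}
Let $K$ be a compact convex set contained in a closed disk of radius $r$, and let $d=\dist(w,K)>0$. Then $\delta_K(w)\le r/\sqrt{r^2+d^2}$.
\end{lem}

\begin{proof}
We may assume that $w=0$ and $\Re z\ge d$ on $K$. Let $c$ be the center of the disk. Replacing $c$ by its nearest point in $K$ does not increase its distance to any point of $K$, so we may assume that $\Re c\ge d$. On $K$ we have
\[
|z-c|^2-r^2+\frac{2r^2}{d}(d-\Re z)\le0 .
\]
This inequality describes a disk with center $c_1=c+r^2/d\neq0$ and radius $r_1$, where $|c_1|^2-r_1^2=|c|^2+r^2$. Hence
\[
r_1^2=\frac{r^2}{d^2}\bigl(2d\,\Re c-d^2+r^2\bigr)\le\frac{r^2}{d^2}\bigl(|c|^2+r^2\bigr)=\frac{r^2}{d^2}\bigl(|c_1|^2-r_1^2\bigr).
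\]
So $r_1/|c_1|\le r/\sqrt{r^2+d^2}$, and \eqref{eq:disk} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
If $\dist(w,K)>r\cot\theta_{n,k}$, then $\delta_K(w)<\sin\theta_{n,k}$ by Lemma~\ref{lem:dist}. So \eqref{eq:AGL} follows from Theorem~\ref{thm:loc}. The explicit bound follows from Lemma~\ref{lem:theta}(i).

Let $k<n$ be even and $\theta=\theta_{n,k}$. By similarity we may take $K=[e^{-\ii\theta},e^{\ii\theta}]$. Then $r=\sin\theta$ and $\dist(0,K)=r\cot\theta$. Lemma~\ref{lem:example}, with $\omega(z)=(1-2z\cos\theta+z^2)^{k/2}$, $w=0$ and $X=K_\varepsilon$, shows that \eqref{eq:AGL} fails for $\varepsilon<r\cot\theta$. For $k=n$ the bound is $0$.
\end{proof}

\subsection{The optimal proportion of zeros}
For a general set $K$, zeros at two points no longer suffice as examples. We use the following proposition instead. Let $\T$ be the unit circle.

\begin{prop}\label{prop:edge}
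Let $\mu$ be a probability measure with finite support in $\T\setminus\{1\}$ and with barycenter $\int z\,d\mu=1/R$, where $R>1$. Put $\lambda=(R-1)/2$ and $M=\lfloor\lambda k\rfloor+1$. Then for every $\eta>0$ and all large $k$ there is a polynomial $\omega$ of degree $k$, with all its zeros in the support of $\mu$, such that $(1/\omega)^{(M)}$ has a zero in $|w-R|<\eta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tau} assuming Proposition~\ref{prop:edge}]
Let $k/n\ge2\sigma_\varepsilon/(1+\sigma_\varepsilon)$. If $k=1$ or $k=n$, then \eqref{eq:AGL} is trivial or is the Gauss--Lucas theorem. Otherwise Lemma~\ref{lem:theta}(i) gives $\sin\theta_{n,k}>k/(2n-k)\ge\sigma_\varepsilon$. The set in Theorem~\ref{thm:loc} is then contained in $K_\varepsilon$, and \eqref{eq:AGL} holds.

For the converse, fix $w_0\notin K_\varepsilon$ and put $\sigma=\delta_K(w_0)$. It suffices to show that \eqref{eq:AGL} fails for some pairs $n,k$ with $k/n$ arbitrarily close to $2\sigma/(1+\sigma)$. The infimum in \eqref{eq:delta} is attained at some $\gamma_0$. We have $\sigma>0$ because $K$ has two points, and $\sigma<1$ by Lemma~\ref{lem:dist}. In particular, $\gamma_0\ne0$. Apply the similarity $z\mapsto(1-\gamma_0(w_0-z))/\sigma$, rescaling $\varepsilon$ accordingly. Then $K$ lies in the closed unit disk, $w_0=R:=1/\sigma$, and
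\[
t\longmapsto\max_{z\in K}|\sigma z-t(R-z)|
\]
is minimal at $t=0$.

It follows that $\sigma$ lies in the convex hull of $K\cap\T$. Otherwise, by separation, some $t$ would satisfy $\Re\bigl(t\bar z(R-z)\bigr)=\Re\bigl(t(R\bar z-1)\bigr)>0$ on $K\cap\T$, and a small positive multiple of $t$ would lower the maximum. So there is a finitely supported probability measure $\mu$ on $K\cap\T$ with barycenter $1/R$.

Suppose that $1$ is not an atom of $\mu$. Choose $\eta$ so that the disk $|w-R|<\eta$ misses $K_\varepsilon$. By Proposition~\ref{prop:edge} and Lemma~\ref{lem:example}, property \eqref{eq:AGL} fails for all large $k$ with $n=k+\lfloor\lambda k\rfloor$. Here $k/n\to1/(1+\lambda)=2\sigma/(1+\sigma)$, as required.

Suppose that $1$ is an atom. If $\mu$ has a nonreal atom, move a little mass from $1$ to that atom. If not, the atoms are $\pm1$, and we replace $\T$ by a different nearby circle through $\pm1$. In both cases the atoms stay in $K$, and the ray from the center through the barycenter now misses them. A similarity close to the identity restores the hypotheses of Proposition~\ref{prop:edge}. This changes $w_0$ and $\sigma$ arbitrarily little, and the preceding paragraph applies.

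For the unit disk and $|w|>1$, the maximum in \eqref{eq:delta} equals $|1-\gamma w|+|\gamma|\ge1/|w|$. Together with \eqref{eq:disk}, this gives $\sigma_\varepsilon=1/(1+\varepsilon)$. For $K=[-1,1]$, the identity
\[
(w+1)\bigl(1-\gamma(w-1)\bigr)-(w-1)\bigl(1-\gamma(w+1)\bigr)=2
\]
gives $\delta_K(\ii d)\ge1/\sqrt{1+d^2}$ for $d>0$. Together with Lemma~\ref{lem:dist}, this gives $\sigma_\varepsilon=1/\sqrt{1+\varepsilon^2}$.
\end{proof}

It remains to prove the proposition. We pass from a differential equation to an algebraic equation for the limiting logarithmic derivative. This is a standard device in the study of zero distributions; see \cite{BR02,BHS24}. We then show that $R$ is a branch point of the solution.

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
\emph{Step 1: An auxiliary rational function.}
Since $\int|1-z|^2d\mu=2(1-1/R)$, we may define a probability measure $\nu$, with the same support as $\mu$, and two rational functions by
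\[
d\nu=\frac{|1-z|^2\,d\mu}{2(1-1/R)},\qquad
G(\zeta)=\int\frac{d\nu(z)}{\zeta-z},\qquad
\Psi(\zeta)=\zeta+\frac{\lambda}{G(\zeta)} .
\]
On $\T\setminus\{1\}$ we have $|1-z|^2/(1-z)=1-\bar z$ and $|1-z|^2/(1-z)^2=-\bar z$. Hence $G(1)=1/2$ and $G'(1)=1/(2(R-1))$, so that
\begin{equation}\label{eq:crit}
\Psi(1)=R,\qquad\Psi'(1)=0 .
\end{equation}
For $|\zeta|\ge1$, away from the poles of $G$, we have $\Re(\zeta G(\zeta))\ge1/2$. Thus $|\Psi|\le1+2\lambda=R$ on $\T$, and the only pole of $\Psi$ in $|\zeta|\ge1$ is a simple pole at infinity. By the argument principle,
\begin{equation}\label{eq:unique}
\text{for $|w|>R$, the equation $\Psi(\zeta)=w$ has exactly one solution with $|\zeta|>1$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: Passing to the limit.}
Let $a_1,\dots,a_d$ be the atoms of $\nu$. For large $k$, choose positive integers $k_1,\dots,k_d$ with sum $k$ and $k_i/k\to\nu(\{a_i\})$. Put $\omega=\prod_i(z-a_i)^{k_i}$ and $f=1/\omega$. With $n=M+k-1$, Lemma~\ref{lem:example} and Corollary~\ref{cor:asym} show that the finite zeros of $f^{(M)}$ lie in $|w|\le(2n-k)/k\le R$.

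We may assume that $\eta<R-1$. If the proposition fails, then for infinitely many $k$ the function $f^{(M)}$ has no finite zeros or poles in the domain
\[
\Omega=\{|w|>R\}\cup\{\infty\}\cup\{|w-R|<\eta\}.
\]
The rational function $f^{(M)}$ has degree $k+dM=O(M)$. Hence the functions $L_k=f^{(M+1)}/(Mf^{(M)})$ are holomorphic and locally uniformly bounded on $\Omega$. Along a subsequence they converge to a holomorphic function $L$. At infinity $L_k(w)\sim-(k+M)/(Mw)$, so $L(w)\sim-(1+1/\lambda)/w$. The ratios $L_{k,j}=f^{(M+j)}/(M^jf^{(M)})$ satisfy $L_{k,j+1}=L_kL_{k,j}+L_{k,j}'/M$, and therefore $L_{k,j}\to L^j$ for each $j$.

Put $A=\prod_i(z-a_i)$ and $B=AG$. These polynomials have no common zero. We have $Af'+kB_kf=0$, where the polynomials $B_k=A\omega'/(k\omega)$ have degree $d-1$ and tend to $B$. Differentiating $M+d$ times gives
\[
\sum_{j=0}^d\binom{M+d}{j}\Bigl(A^{(j)}f^{(M+d+1-j)}+kB_k^{(j)}f^{(M+d-j)}\Bigr)=0 .
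\]
Divide by $M^{d+1}f^{(M)}$ and pass to the limit:
\[
\sum_{j=0}^d\frac1{j!}\Bigl(A^{(j)}L^{d+1-j}+\frac1\lambda B^{(j)}L^{d-j}\Bigr)=0 .
\]
The function $Z(w)=w+1/L(w)$ is meromorphic on $\Omega$, and $Z(w)\sim w/(1+\lambda)$ at infinity. By Taylor's formula, the last equation says that $\lambda L\,A(Z)+B(Z)=0$. Equivalently,
\begin{equation}\label{eq:inverse}
\Psi(Z(w))=w\qquad\text{on }\Omega .
\end{equation}

\smallskip
\noindent\emph{Step 3: The contradiction.}
Since $|\Psi|\le R$ on $\T$, the function $Z$ omits $\T$ on $|w|>R$. By connectedness $|Z|>1$ there, so $Z(w)$ is the solution in \eqref{eq:unique}.

By \eqref{eq:crit}, $\Psi(\zeta)-R\sim c(\zeta-1)^q$ as $\zeta\to1$, with $c\ne0$ and $q\ge2$. Since $q\ge2$, there is $\beta\in(-\pi/2,\pi/2)$ with $\Re(ce^{\ii q\beta})>0$. For small $t>0$, the point $\zeta_t=1+te^{\ii\beta}$ satisfies $|\zeta_t|>1$ and $|\Psi(\zeta_t)|>R$. Hence $Z(\Psi(\zeta_t))=\zeta_t$. Letting $t\to0$ gives $Z(R)=1$. Differentiating \eqref{eq:inverse} at $w=R$, we get $\Psi'(1)Z'(R)=1$, which contradicts \eqref{eq:crit}.
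\end{proof}

\appendix

\section{Estimates for $\theta_{n,k}$ and proof of Corollary~\ref{cor:asym}}\label{app}

Estimates of the following kind are classical for extreme zeros of orthogonal polynomials. We include a proof of the forms that we need.

\begin{lem}\label{lem:theta}
For $2\le k<n$ the following hold.
\begin{itemize}
\item[(i)] $\cot\theta_{n,k}<2\sqrt{n(n-k)}/k$, or equivalently $\csc\theta_{n,k}<(2n-k)/k$.
\item[(ii)] $(k+2)\cot\theta_{n+1,k+1}\ge(k+1)\cot\theta_{n,k}$.
\item[(iii)] $\cot\theta_{n,k}\sim2\sqrt{n(n-k)}/k$ as $\min(k,n-k)\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The polynomial $P=C_M^{k/2}$ satisfies $(1-x^2)P''-(k+1)xP'+M(M+k)P=0$; see \cite[Section~4.7]{Sze75}. Let $\cos\vartheta$, with $0<\vartheta<\pi$, be one of its $M$ zeros, and put $v_j=\sin^j\vartheta\,P^{(j)}(\cos\vartheta)$. Differentiating the equation $j-1$ times gives
\[
v_{j+1}+(M-j+1)(M+k+j-1)v_{j-1}=(k+2j-1)\cot\vartheta\;v_j,\qquad1\le j\le M .
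\]
Here $v_0=v_{M+1}=0$ and $v_M\ne0$. So the $M$ numbers $\cot\vartheta$ are the eigenvalues of an $M\times M$ tridiagonal matrix. After a diagonal similarity, this matrix is symmetric, with zero diagonal and off-diagonal entries
\[
b_j=\sqrt{\frac{(M-j)(M+k+j)}{(k+2j-1)(k+2j+1)}},\qquad1\le j\le M-1 .
\]
Its largest eigenvalue is $\cot\theta_{n,k}$. The $b_j$ decrease with $j$, and therefore
\[
\cot\theta_{n,k}\le2b_1=2\sqrt{\frac{(n-k)(n+2)}{(k+1)(k+3)}}<\frac{2\sqrt{n(n-k)}}{k}.
\]
This is (i). For fixed $M$ and $j$, the number $(k+1)b_j$ increases with $k$. The largest eigenvalue of a nonnegative matrix is monotone in its entries, which gives (ii). Finally, testing on the vector whose first $m+1$ entries are $1$ and whose other entries are $0$ gives $\cot\theta_{n,k}\ge\frac{2m}{m+1}b_m$ for $m<M$. For fixed $m$ we have $b_m\sim\sqrt{n(n-k)}/k$ as $\min(k,n-k)\to\infty$. Since $m$ is arbitrary, this and (i) give (iii).
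\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
The case $k=n$ is trivial. For $k<n$, the inequalities follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:theta}(i),(ii). Put $y=2\sqrt{n(n-k)}/k$, so that $\sqrt{1+y^2}-1=2(n-k)/k$. By these inequalities and Lemma~\ref{lem:theta}(iii), we have $\varphi(n,k)=\sqrt{1+ty^2}$, where $0\le t\le1$ and $t\to1$ as $\min(k,n-k)\to\infty$. Concavity of the square root gives
\[
t\cdot\frac{2(n-k)}{k}\le\varphi(n,k)-1\le\frac{2(n-k)}{k},
\]
which proves the asymptotic formula. Only the bounds of Theorem~\ref{thm:main} were used, so the same proof applies to $\rho(n,k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak25}
R.~Baki\'c, On the problem of Kakeya, \emph{C. R. Acad. Bulgare Sci.} \textbf{78} (2025), 651--655.

\bibitem{Bar16}
A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, Cham, 2016.

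\bibitem{BR02}
T.~Bergkvist, H.~Rullg{\aa}rd, On polynomial eigenfunctions for a class of differential operators, \emph{Math. Res. Lett.} \textbf{9} (2002), 153--171.

\bibitem{Bie45}
M.~Biernacki, Sur les z\'eros des polyn\^omes et sur les fonctions enti\`eres dont le d\'eveloppement taylorien pr\'esente des lacunes, \emph{Bull. Sci. Math.} (2) \textbf{69} (1945), 197--203.

\bibitem{BHS24}
R.~B{\o}gvad, C.~H\"agg, B.~Shapiro, Rodrigues' descendants of a polynomial and Boutroux curves, \emph{Constr. Approx.} \textbf{59} (2024), 737--798.

\bibitem{dB05}
C.~de Boor, Divided differences, \emph{Surv. Approx. Theory} \textbf{1} (2005), 46--69.

\bibitem{CN06}
W.~S.~Cheung, T.~W.~Ng, A companion matrix approach to the study of zeros and critical points of a polynomial, \emph{J. Math. Anal. Appl.} \textbf{319} (2006), 690--707.

\bibitem{Kak17}
S.~Kakeya, On zeros of a polynomial and its derivatives, \emph{T\^ohoku Math. J.} \textbf{11} (1917), 5--16.

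\bibitem{KR03}
N.~L.~Komarova, I.~Rivin, Harmonic mean, random polynomials and stochastic matrices, \emph{Adv. Appl. Math.} \textbf{31} (2003), 501--526.

\bibitem{Mal05}
S.~M.~Malamud, Inverse spectral problem for normal matrices and the Gauss--Lucas theorem, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 4043--4064.

\bibitem{Mar39}
M.~Marden, Kakeya's problem on the zeros of the derivative of a polynomial, \emph{Trans. Amer. Math. Soc.} \textbf{45} (1939), 355--368.

\bibitem{Mar66}
M.~Marden, \emph{Geometry of Polynomials}, 2nd ed., American Mathematical Society, Providence, RI, 1966.

\bibitem{Per03}
R.~Pereira, Differentiators and the geometry of polynomials, \emph{J. Math. Anal. Appl.} \textbf{285} (2003), 336--348.

\bibitem{Ric17}
T.~J.~Richards, On approximate Gauss--Lucas theorems, arXiv:1706.05410, 2017.

\bibitem{RS18}
T.~J.~Richards, S.~Steinerberger, Leaky roots and stable Gauss--Lucas theorems, arXiv:1810.03050, 2018.

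\bibitem{Ste18}
S.~Steinerberger, A stability version of the Gauss--Lucas theorem and applications, arXiv:1805.10454, 2018.

\bibitem{Sze75}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\bibitem{TZ25}
Q.~Tang, T.~Zhang, Sharp Schoenberg type inequalities and the de Bruin--Sharma problem, arXiv:2508.10341, 2025.

\bibitem{Tot16}
V.~Totik, The Gauss--Lucas theorem in an asymptotic sense, \emph{Bull. London Math. Soc.} \textbf{48} (2016), 848--854.

\bibitem{Tot22}
V.~Totik, A quantitative Gauss--Lucas theorem, \emph{Ark. Mat.} \textbf{60} (2022), 195--212.

\bibitem{Zha26}
T.~Zhang, Kushel--Tyaglov's problem, sharp Schoenberg-type inequalities and majorization relations between zeros and critical points, arXiv:2611.31058, 2026.

\end{thebibliography}
\end{document}
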